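\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf Thermodynamic curvature of AdS black holes with dark energy at arbitrary rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the exact thermodynamic curvature of charged rotating AdS black holes with Kiselev quintessence, for any angular momentum $J$, any charge $Q$ and any state parameter $-1<\omega_q<-1/3$. The rotating metric in common use violates the first law with its standard charges, so we first identify the unique metric of the same form which obeys it. Singh, Ghosh and Bhamidipati found, for static and slowly rotating black holes with $\omega_q=-2/3$, that the Ruppeiner curvature $R$ can have two zeros and becomes positive above a threshold of the quintessence parameter $\alpha$. We prove that this picture holds on every isobar of sufficiently high pressure, down to extremality, and give the threshold $\alpha_0(Q,J,\omega_q)$ in closed form. At low pressure it fails: if $J\neq0$ and $\omega_q\leq-2/3$, then $R$ takes negative values however large $\alpha$ is. We also find the exact entropy above which dark energy makes a rotating black hole mechanically unstable. The second zero of $R$ at high pressure always lies above it. On approaching this entropy through stable states, the curvature of the positive definite fluctuation metric tends to $-\infty$, for every $\alpha>0$ and every $\omega_q$. At a fixed stable charged state and small $J$, the sign of this curvature is that of the slope of a mean field potential.
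\end{abstract}

\section{Introduction}

Kiselev's metric \cite{Kiselev} is the simplest model of a black hole immersed in dark energy. It contains a strength $\alpha>0$ and a state parameter $\omega_q\in(-1,-1/3)$. Its source is an anisotropic stress tensor read off from the Einstein equations, and the name quintessence has to be understood in this limited sense \cite{Visser}. A rotating charged version in AdS was generated with the Newman-Janis algorithm by Xu and Wang \cite{XuWang}, and its phase transitions were discussed in \cite{Jafarzade}.

\smallskip

In extended black hole thermodynamics the cosmological constant acts as a pressure $P$ and the mass as an enthalpy $H$ \cite{Kastor}, so that AdS black holes can be compared with fluids \cite{KM}. Ruppeiner geometry \cite{Ruppeiner} attaches a scalar curvature to each equilibrium state. Empirically, a negative curvature signals attraction among the microscopic constituents and a positive one signals repulsion. Static black holes have zero adiabatic compressibility, which makes the fluctuation metric degenerate. One therefore either normalizes its curvature by hand \cite{WLM,DSW}, or uses the Hessian of the enthalpy divided by the temperature \cite{XWY,GB}. We write $R_F$ for the curvature of the fluctuation metric and $R$ for that of the enthalpy metric.

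\smallskip

Singh, Ghosh and Bhamidipati \cite{SGB} computed $R$ for static black holes with $\omega_q=-2/3$. They found a second zero of $R$ caused by dark energy, a threshold $\alpha_0\simeq0.272/|Q|$ above which $R>0$ everywhere, and a mean field potential whose extrema are the zeros of $R$ (see also \cite{GB}). They treated rotation numerically, at order $J^2$ and with $Q=0$ and $C_V=0$, and expected the same pattern for general rotation. Exact results for rotation have since been obtained for $R_F$, but for Kerr-AdS without charge or dark energy \cite{WeiLiu,DS}. The other studies of curvature at variable pressure with quintessence that we know of concern static solutions, for example with general $\omega_q$ \cite{Guo}, at fixed potential \cite{Tiwari} or with nonlinear electrodynamics \cite{Kamo}.

\smallskip

\textbf{Motivation and plan:} We ask which conclusions of \cite{SGB} survive when rotation, charge and dark energy are all treated exactly. Subsection-(\ref{thermo}) sets up a consistent thermodynamics, and section-(\ref{geometry}) gives both curvatures in closed form. In section-(\ref{main}) we prove that there is a sharp threshold at high pressure (Theorem \ref{high}) and, for $\omega_q\leq-2/3$, none at low pressure (Theorem \ref{low}). Section-(\ref{mean}) extends the mean field potential, locates the stable states (Theorem \ref{stab}) and studies the sign of $R_F$ among them (Theorems \ref{pole} and \ref{slow}). Section-(\ref{remarks}) contains remarks, and the curvature identities are derived in the appendix. The words attractive and repulsive refer only to the sign of a curvature.

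\subsection{Thermodynamics of rotating AdS black holes with dark energy}\label{thermo}

With $l$ the AdS radius and $S$ the entropy, we use the notation
\begin{equation}
p=\frac1{l^2}=\frac{8\pi P}{3},\qquad s=\frac S\pi,\qquad n=-3\omega_q\in(1,3),\qquad \gamma=\frac{3-n}{2}\in(0,1).
\end{equation}
Consider the metrics
\begin{equation}\label{metric}
g=-\frac{\Delta}{\Sigma}\Big[dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big]^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big[a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big]^2,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_\theta=1-pa^2\cos^2\theta$, $\Xi=1-pa^2>0$ and
\begin{equation}\label{Delta}
\Delta=(r^2+a^2)(1+pr^2)-2mr+\Xi^2\,\cW(\sigma;a,p),\qquad \sigma=\frac{r^2+a^2}{\Xi}.
\end{equation}
The smooth function $\cW$ describes the matter and does not depend on $m$. To recover the charged Kiselev solution, it must reduce at $a=0$ to
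\begin{equation}\label{W}
W(\sigma)=Q^2-\alpha\,\sigma^{2-\gamma}.
\end{equation}
The Xu-Wang choice is $\cW=Q^2-\alpha r^{n+1}/\Xi^2$. At a horizon $r_+>0$ we use the standard quantities \cite{CCK,GPP,SGB},
\begin{equation}\label{charges}
M=\frac m{\Xi^2},\quad J=aM,\quad s=\sigma(r_+),\quad T=\frac{\Delta'(r_+)}{4\pi(r_+^2+a^2)},\quad \Omega=\frac{a(1+pr_+^2)}{r_+^2+a^2}.
\end{equation}
Thermodynamic geometry presupposes the first law, and the first law fixes $\cW$.

\begin{prop}\label{firstlaw}
The relation $dM=TdS+\Omega dJ$ holds at fixed $P,Q,\alpha$ for all horizons $r_+>0$ if and only if $\cW=W(\sigma)$. In that case $dM=TdS+\Omega dJ+VdP$ with $V=\frac{4\pi}{3}(r_+s+aJ)$, and the enthalpy $H=M$ satisfies
\begin{equation}\label{CR}
H^2=M_0^2+J^2\Big(p+\frac1s\Big),\qquad M_0=\frac{s+ps^2+W(s)}{2\sqrt s}.
\end{equation}
\end{prop}

\begin{proof}
Put $y=p+1/s$, and for the moment define $M_0$ with $\cW$ in place of $W$. Since $1+pr^2=\Xi(1+p\sigma)$, we have
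\begin{equation}\label{Delta2}
\Delta=2\Xi^2\big[\sqrt\sigma\,M_0(\sigma)-Mr\big],\qquad r_+^2=s(1-a^2y),\qquad \Omega=ay.
\end{equation}
The horizon condition is thus $M\sqrt{1-a^2y}=M_0$, whose square is eqn (\ref{CR}). Its differential is
\begin{equation}
dM-\Omega\,dJ=\frac{r_+}{\sqrt s}\,dM_0+\frac{aJ}{2}\Big(dp-\frac{ds}{s^2}\Big).
\end{equation}
Differentiating $\Delta$ in eqn (\ref{Delta2}) gives $\pi T=(r_+/\sqrt s)\,\partial_sM_0-aJ/(2s^2)$, which is the coefficient of $ds$ above. Hence
\begin{equation}\label{defect}
dM-TdS-\Omega dJ-VdP=\frac{r_+}{2s}\big(\partial_a\cW\,da+\partial_p\cW\,dp\big),
\end{equation}
with the derivatives taken at fixed $\sigma=s$. The variables $(s,a,p)$ are independent, so the first law at fixed $P$ is equivalent to $\partial_a\cW=0$. At fixed $s$ and $p$, the allowed range $a^2y<1$ is an interval containing $a=0$. Therefore $\cW=W$, and then $\partial_p\cW=0$ as well.
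\end{proof}

For $\alpha=0$, eqn (\ref{CR}) is the mass formula of \cite{CCK}. The idea that the first law forces a deformation of Kerr to enter through the horizon area is known from work on a running Newton coupling \cite{running}. For the Xu-Wang metric,
\begin{equation}
\partial_a\cW=\alpha\,a\,r_+^{n-1}\,\Xi^{-3}\big[n+1-(3-n)pr_+^2\big],
\end{equation}
so the first law with the quantities (\ref{charges}) fails already at order $J^2$. We take $\cW=W$ from now on. A Xu-Wang horizon with parameter $\alpha_{XW}$ has the same $M,J,Q,S,\Omega$ as ours if $\alpha s^{2-\gamma}=\alpha_{XW}r_+^{n+1}/\Xi^2$, and $V$ is then the volume quoted in \cite{SGB}. The two metrics coincide when $a=0$ or $\alpha=0$.

\smallskip

Throughout, $Q$, $J$ and $\alpha$ are held fixed. In terms of the dimensionless variables
\begin{equation}
x=ps,\qquad q=\frac{Q^2}{s},\qquad c=\alpha s^{1-\gamma},\qquad j=\frac{J^2}{s^2},\qquad \mu=\frac{2M_0}{\sqrt s}=1+x+q-c,
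\end{equation}
eqn (\ref{CR}) gives
\begin{equation}\label{T}
8\pi TH=\mu\,(1+3x+{}-q-nc)-4j .
\end{equation}
We call a state $(s,p)$ \emph{physical} if $p>0$, $\mu>0$ and $T>0$, taking $H>0$. Such a state determines a solution with $a=J/H$, $r_+=\sqrt s\,M_0/H$ and $\Xi>0$. If all larger entropies on the same isobar are physical too, then $H(\sigma,p)>M$ for $\sigma>s$. By eqn (\ref{Delta2}), $r_+$ is then the outermost horizon.

\section{Ruppeiner geometry at arbitrary rotation}\label{geometry}

Subscripts $s$ and $p$ denote partial derivatives on the $(s,p)$-plane. The line element of \cite{XWY,GB,SGB} and the fluctuation line element of \cite{WeiLiu,DS} are, respectively,
\begin{align}
dl_R^2&=\frac{dT\,dS+dV\,dP}{T}=\frac{\pi}{H_s}\big(H_{ss}\,ds^2+2H_{sp}\,ds\,dp+H_{pp}\,dp^2\big),\label{lR}\\
dl_F^2&=\frac{dT\,dS-dV\,dP}{T}=\pi\big(A\,ds^2+B\,dp^2\big),\qquad A=\frac{H_{ss}}{H_s}=\frac{\pi}{C_P},\quad B=-\frac{H_{pp}}{H_s}.\label{lF}
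\end{align}
A physical state is (locally) \emph{stable} if $A>0$ and $B>0$, that is, if $C_P$ and the adiabatic compressibility are positive. At such a state $dl_F^2$ is positive definite and $dl_R^2$ is indefinite. We follow the sign convention of \cite{SGB}, in which the round sphere has negative curvature.

\subsection{Closed forms of the curvatures}

Let
\begin{equation}
D=H_{ss}H_{pp}-H_{sp}^2,\qquad 
\Theta=\det\begin{pmatrix}H_{ss}&H_{sp}&H_{pp}\\H_{sss}&H_{ssp}&H_{spp}\\H_{ssp}&H_{spp}&H_{ppp}\end{pmatrix}.
\end{equation}
It is shown in the appendix that, for any enthalpy,
\begin{equation}\label{RI}
\pi R=\frac{H_{ss}}{H_s}-\frac{D_s}{2D}+\frac{H_s\,\Theta}{2D^2}.
\end{equation}
In particular, $SR$ is unchanged by constant rescalings of $H$, $s$ and $p$. To evaluate it, we complete the square in eqn (\ref{CR}),
\begin{equation}
H=\kappa w,\qquad w^2=\zeta^2-\beta,\qquad \zeta=p+\ell,
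\end{equation}
where $\kappa$, $\ell$ and $\beta$ depend on $s$ alone:
\begin{equation}\label{lb}
\kappa=\frac{s^{3/2}}2,\qquad \ell=\frac1s+\frac{Q^2}{s^2}-\frac{\alpha}{s^{\gamma}}+\frac{2J^2}{s^3},\qquad \beta=\frac{4J^2}{s^6}\big(J^2+Q^2s-\alpha s^{3-\gamma}\big).
\end{equation}
Put $k=\kappa'/\kappa=3/(2s)$ and $z=ww_s=\ell'\zeta-\beta'/2$. Differentiation gives
\begin{equation}\label{ders}
H_s=\frac{\kappa\cT}{w},\quad H_p=\frac{\kappa\zeta}{w},\quad H_{ss}=\frac{\kappa X}{w^3},\quad H_{sp}=\frac{\kappa Y}{w^3},\quad H_{pp}=-\frac{\kappa\beta}{w^3},\quad D=-\frac{\kappa^2\cD}{w^4},
\end{equation}
with
\begin{align}
\cT&=kw^2+z,\qquad Y=k\zeta w^2+\tfrac12\zeta\beta'-\beta\ell',\\
X&=\tfrac13k^2w^4+\big(2kz+\ell'^2+\ell''\zeta-\tfrac12\beta''\big)w^2-z^2,\\
\cD&=\frac{\beta X+Y^2}{w^2}=k^2\zeta^2w^2+\big(\tfrac13k^2\beta+k\beta'\big)w^2+\beta\ell''\zeta-\tfrac12\beta\beta''+\tfrac14\beta'^2 .\label{cD}
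\end{align}
The derivative with respect to $s$ at fixed volume is, in the coordinates $(s,\zeta)$,
\begin{equation}\label{L}
\cL=\partial_s\big|_p-\frac{H_{sp}}{H_{pp}}\,\partial_p=\partial_s\big|_\zeta+\frac{\zeta}{\beta}\Big(kw^2+\frac{\beta'}{2}\Big)\partial_\zeta .
\end{equation}
Inserting eqn (\ref{ders}) into the factorized form (\ref{RIIgen}) of eqn (\ref{RI}), we obtain the exact curvature
\begin{equation}\label{Rexact}
\pi R=\frac{\beta\cT}{2\cD}\Big(\cL\ln\Big|\frac{\beta}{w^2\cT}\Big|\Big)\Big(\cL\ln\Big|\frac{\cD w^4}{\beta^2\kappa^2\cT^2}\Big|\Big)
+\frac{w^2\cT}{2\beta}\Big(\partial_\zeta\ln\Big|\frac{\cD}{\cT}\Big|\Big)\Big(\partial_\zeta\ln\big|\cD\cT^2\big|\Big).
\end{equation}
By eqn (\ref{RI}), the singularity at $\beta=0$ is removable wherever $\cT\cD\neq0$. For the diagonal metric (\ref{lF}), the usual formula gives
\begin{equation}\label{RF}
\pi R_F=\frac1A\Big(\frac{B_{ss}}{B}-\frac{B_s^2}{2B^2}-\frac{A_sB_s}{2AB}\Big)+\frac1B\Big(\frac{A_{pp}}{A}-\frac{A_p^2}{2A^2}-\frac{A_pB_p}{2AB}\Big),
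\end{equation}
with $A=X/(w^2\cT)$ and $B=\beta/(w^2\cT)$.

\section{Effect of dark energy on the Ruppeiner curvature}\label{main}

\subsection{Static black holes and the threshold}

Consider first the enthalpy $H=\kappa(p+\ell)$, obtained by dropping $\beta$. It is exact for $J=0$, and we shall see that it controls high pressures for every $J$. For this enthalpy $\Theta=0$, $D=-\kappa'^2$ and $H_s=\kappa'(p+\psi)$, where
\begin{equation}\label{psi}
\psi=\ell+\frac{\ell'}{k}=\frac13\Big(\frac1s-\frac{Q^2}{s^2}-\frac{n\alpha}{s^\gamma}-\frac{6J^2}{s^3}\Big).
\end{equation}
Eqn (\ref{RI}) then gives
\begin{equation}\label{Rlin}
\pi R=\frac{\psi'}{p+\psi},\qquad \psi'=\frac{N(s)}{3s^4},\qquad N(s)=18J^2+2Q^2s-s^2+n\gamma\alpha\,s^{3-\gamma}.
\end{equation}
For $J=0$ this reads $R=N/(4\pi^2s^{7/2}T)$, which is the result of \cite{SGB} when $n=2$.

\smallskip

Let $(Q,J)\neq(0,0)$ and write $N=s^{3-\gamma}(n\gamma\alpha-\varphi)$, with $\varphi=s^{\gamma-3}(s^2-2Q^2s-18J^2)$. Then
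\begin{equation}\label{phip}
s^{4-\gamma}\varphi'=-(1-\gamma)s^2+2(2-\gamma)Q^2s+18(3-\gamma)J^2 .
\end{equation}
So $\varphi$ rises from $-\infty$ to a single maximum at some $s_0$, and then decreases to zero. Setting $\alpha_0=\varphi(s_0)/(n\gamma)$, we find
\begin{equation}\label{alpha0}
s_0=\frac{(2-\gamma)Q^2+\sqrt{(2-\gamma)^2Q^4+18(1-\gamma)(3-\gamma)J^2}}{1-\gamma},\qquad
\alpha_0=\frac{2\,(Q^2s_0+18J^2)}{n\gamma(1-\gamma)\,s_0^{3-\gamma}} .
\end{equation}
For $\alpha>\alpha_0$, $N$ is positive. For $0<\alpha<\alpha_0$, it has exactly two zeros $s_1<s_0<s_2$, both simple, and is negative only between them. At $\omega_q=-2/3$,
\begin{equation}
s_0=3Q^2+\sqrt{9Q^4+90J^2},\qquad \alpha_0=4\,(Q^2s_0+18J^2)\,s_0^{-5/2}.
\end{equation}
For $J=0$ this is $\alpha_0=\sqrt6/(9|Q|)$, the threshold of \cite{SGB}. For $Q=0$ it is $\alpha_0=\frac45\,90^{-1/4}|J|^{-1/2}$.

\subsection{Rotating black holes at high pressure}

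An isobar contains rapidly rotating, nearly extremal states however high its pressure is. The next result therefore cannot be obtained from an expansion in $J$.

\begin{theorem}\label{high}
Let $J\neq0$, $\alpha>0$ and $\alpha\neq\alpha_0$, with $Q$ and $\omega_q\in(-1,-1/3)$ arbitrary. There is a $P_0$, depending on these parameters, such that on every isobar $P>P_0$ the curvature $R$ is finite at all physical states and:
\begin{enumerate}
\item[(i)] if $\alpha>\alpha_0$, then $R>0$ at all of them;
\item[(ii)] if $\alpha<\alpha_0$, then $R$ has exactly two zeros, at $S=\pi s_{1,2}+O(1/P)$. It is negative between them and positive elsewhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $(\ve_1,\ve_2,\ve_3,\ve_4)=(1,q,c,j)/x$ and $\ve=\ve_1+\ve_2+\ve_3+\ve_4$. Eqn (\ref{CR}) becomes
\begin{equation}\label{Heps}
H=\kappa p\,\sqrt{(1+\ve_1+\ve_2-\ve_3)^2+4\ve_4(1+\ve_1)} .
\end{equation}
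Each $\ve_i$ is a monomial in $s$ and $p$. By eqn (\ref{RI}), $SR$ is thus a function of the $\ve_i$ alone, analytic wherever $H$, $H_s$ and $D$ do not vanish.

\smallskip

\emph{Step 1: small $\ve$.} The function is analytic at $\ve_i=0$. To first order in the $\ve_i$, eqn (\ref{Heps}) is $H=\kappa(p+\ell)$. So eqn (\ref{Rlin}) gives
\begin{equation}\label{smalleps}
SR=\frac{N}{3s^3p}+O(\ve^2)=\frac{\ve}{3}\cdot\frac{-1+2q+n\gamma c+18j}{1+q+c+j}+O(\ve^2),
\end{equation}
and the remainder is still $O(\ve^2)$ after applying $s\partial_s$. States with small $\ve$ are physical, and $\ve=O(1/p)$ uniformly on any half-line $s\geq{\rm const}>0$.

Choose a compact interval $I\subset(0,\infty)$ whose interior contains the zeros of $N$, if there are any. On $I$, $pSR=N/(3s^3)+O(1/p)$ in the $C^1$ norm. The zeros of $N$ are simple, so the claims hold on $I$ for large $p$.

The last fraction in eqn (\ref{smalleps}) tends to $18$ as $s\to0$ and to $n\gamma$ as $s\to\infty$. It is therefore bounded below by a positive constant outside $I$. Hence there is an $\ve_0>0$ such that $R$ is finite and positive whenever $s\notin I$ and $\ve\leq\ve_0$.

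It remains to exclude a sequence of physical states with $p\to\infty$ and $\ve>\ve_0$ on which $R$ is singular or non-positive. Along such a sequence $s\to0$, so $j\to\infty$, $c\to0$ and $q/j\to0$. It follows that $\liminf\ve_4\geq\ve_0$. By eqn (\ref{T}), the conditions $\mu>0$ and $T>0$ imply
\begin{equation}
q<1+3x,\qquad 4j<(2+4x)(1+3x).
\end{equation}
Thus $x\to\infty$ and $\ve_1,\ve_3\to0$, while $\ve_2$ and $j/x^2$ stay bounded. We pass to a subsequence on which $\ve_2$ and $j/x^2$ converge and $\ve_4$ has a limit in $(0,\infty]$.

\smallskip

\emph{Step 2: $\ve_4$ has a finite limit.} Then $\ve_2=(q/j)\ve_4\to0$, and we need $SR$ at $\ve_1=\ve_2=\ve_3=0$. This corresponds to $\ell=2J^2/s^3$ and $\beta=\ell^2$. Put $t=\zeta/\ell=1+1/(2\ve_4)>1$ and $K=3t^2+6t-5>0$. Then
\begin{equation}
w^2=\ell^2(t^2-1),\qquad \cT=\frac{3\ell^2}{2s}(t-1)^2,\qquad \cD=\frac{3\ell^4}{4s^2}(t-1)^2K,
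\end{equation}
and $\cL=\partial_s|_t+\frac{3}{2s}\,t(t^2-1)\,\partial_t$. None of $w,\cT,\cD$ vanishes, so $SR$ is continuous at the limit point. The two terms of eqn (\ref{Rexact}) give
\begin{align}
K^2\,SR&=(7-3t-6t^2)(18t^4+18t^3-51t^2-12t+15)+54(t^2-1)^2(2t^2+3t-3)\nonumber\\
&=27t^3+21t^2+33t-57 .
\end{align}
This is positive for $t\geq1$, a contradiction.

\smallskip

\emph{Step 3: $\ve_4\to\infty$.} Around each state $(s,p)$ of the sequence, write neighbouring states as $(s\bar s,p\bar p)$ and put $\bar H=H/(|J|\sqrt p)$. Then $\bar H^2=\bar p+\delta\,\Phi$, where $\delta=1/(4\ve_4)\to0$ and
\begin{equation}
\Phi=\frac{(\bar p\bar s^2+\ve_2+\ve_1\bar s-\ve_3\bar s^{2-\gamma})^2+4j/x^2}{\bar s}\ \longrightarrow\ \bar p^2\bar s^3+2\nu\,\bar p\bar s+\frac{\eta}{\bar s}.
\end{equation}
Here $\nu=\lim\ve_2$ and $\eta=\nu^2+\lim4j/x^2\geq\nu^2$. The convergence holds with all derivatives near $\bar s=\bar p=1$. At that point,
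\begin{equation}
\Phi_{\bar s}\to3+2\nu-\eta\leq4,\qquad \Phi_{\bar s\bar s}\to6+2\eta,\qquad \Phi_{\bar s\bar s\bar s}\to6-6\eta,
\end{equation}
and $\Phi_{\bar s}>0$ because $T>0$.

We apply eqn (\ref{RI}) to $\bar H=\sqrt{\bar p}+\delta\Phi/(2\sqrt{\bar p})+O(\delta^2)$. Its Hessian determinant is $-\delta\Phi_{\bar s\bar s}/8+O(\delta^2)$, which is nonzero, and the $\bar s$-derivative of this determinant is $-\delta\Phi_{\bar s\bar s\bar s}/8+O(\delta^2)$. The first two columns in $\Theta$ are $O(\delta)$, as is $\bar H_{\bar s}$, so the last term of eqn (\ref{RI}) is $O(\delta)$. The first term equals $\Phi_{\bar s\bar s}/\Phi_{\bar s}-\delta\Phi_{\bar s}/(2\bar H^2)$ exactly. Hence
\begin{equation}
SR=\frac{\Phi_{\bar s\bar s}}{\Phi_{\bar s}}-\frac{\Phi_{\bar s\bar s\bar s}}{2\Phi_{\bar s\bar s}}+O(\delta),\qquad \liminf SR\geq\frac64-\frac12=1 .
\end{equation}
This is again a contradiction.
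\end{proof}

The value of $\alpha_0$ does not hinge on our choice of $\cW$. Suppose that one keeps the Xu-Wang mass and defines the temperature as $\partial M/\partial S$, although this is not the Hawking temperature. In eqn (\ref{CR}), $W$ is then replaced by $Q^2-\alpha s^{2-\gamma}(1-a^2y)^{2-\gamma}(1-a^2p)^{-2}$, with $a=J/H$. After division by $p^2$, the equation is analytic in $(H/p,\,1/p,\,s)$ and reduces to $(H/p)^2=\kappa^2$ at $1/p=0$. The implicit function theorem gives an analytic solution $H/p=\kappa+\kappa\ell/p+O(p^{-2})$. On compact intervals of $s$, one therefore again has $pSR=N/(3s^3)+O(1/p)$.

\subsection{Rotating black holes at low pressure}

For $J=0$ the sign of $R$ does not depend on the pressure. This ceases to be true for any $J\neq0$.

\begin{theorem}\label{low}
Let $J\neq0$ and $\alpha>0$, and fix $\xi>0$. For large $s$, the states on the curve $p=\sqrt{\xi|\beta(s)|}-\ell(s)$ are physical and describe outermost horizons. As $s\to\infty$ along this curve, $P\to0$, $a^2/l^2\to1/(1+\xi)$ and
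\begin{equation}\label{layer}
SR\ \longrightarrow\ \frac{1}{8(1+\gamma)}\Big[9(2\gamma-1)\,\xi+10\gamma-6+\frac{3\gamma^2}{\xi}\Big].
\end{equation}
Consequently, if $-1<\omega_q\leq-2/3$, every isobar of sufficiently low pressure contains physical states with $R<0$, whatever the values of $\alpha$ and $Q$.
\end{theorem}

\begin{proof}
As $s\to\infty$, we have $\ell\sim-\alpha s^{-\gamma}$ and $\beta\sim-4J^2\alpha s^{-3-\gamma}$. Both are finite sums of powers, so these relations may be differentiated. On the curve, $\zeta$ is of order $s^{-(3+\gamma)/2}$, so $\delta=\zeta/|\ell|\to0$ and $p\sim\alpha s^{-\gamma}$. Also $v=w^2/\beta$ equals $-(1+\xi)$, and $a^2/l^2=J^2p/(\kappa w)^2\to1/(1+\xi)$. Write
\begin{equation}
\cT=\ell'\zeta\,(1+f_1),\qquad \cD=\beta\ell''\zeta\,(1+f_2),
\end{equation}
where
\begin{equation}
f_1=\frac{kw^2-\frac12\beta'}{\ell'\zeta},\qquad f_2=\frac{k^2\zeta^2w^2+(\frac13k^2\beta+k\beta')w^2-\frac12\beta\beta''+\frac14\beta'^2}{\beta\ell''\zeta}.
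\end{equation}
On the curve, $f_1$ and $f_2$ are $O(\delta)$, and so are their derivatives under $s\partial_s|_\zeta$ and $\zeta\partial_\zeta$.

Since $\ell'>0$, we have $T>0$. Moreover $M_0=\kappa(\zeta-2J^2/s^3)>0$, so the states are physical. Along an isobar,
\begin{equation}
s\mu_s=\mu+(\gamma c-1-2q),\qquad 1+3x-q-nc=3\mu+2(\gamma c-1-2q).
\end{equation}
The bracket $\gamma c-1-2q$ increases with $s$ and is positive for large $s$. Hence $\mu$ and the right side of eqn (\ref{T}) increase as we move from the curve to larger entropy. All those states are physical, so $r_+$ is outermost.

We now take the limit in eqn (\ref{Rexact}). Eqn (\ref{L}) gives $s\cL\ln\zeta\to(3v-3-\gamma)/2$. Since $\cL$ annihilates $H_p=\kappa\zeta/w$, we also have $s\cL\ln w\to(3v-\gamma)/2$. Therefore
\begin{equation}
s\cL\ln\Big|\frac{\beta}{w^2\cT}\Big|\to-\frac{9v+1-3\gamma}{2},\qquad
s\cL\ln\Big|\frac{\cD w^4}{\beta^2\kappa^2\cT^2}\Big|\to\frac{9v+3+\gamma}{2},
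\end{equation}
while the prefactor obeys $\beta\cT/(2s\cD)\to-1/[2(1+\gamma)]$. The second term of eqn (\ref{Rexact}), multiplied by $s$, is $\frac32v\,s\ell'\,\partial_\zeta(f_2-f_1)+o(1)$. Using $\zeta^2=\beta(v+1)$,
\begin{equation}
s\ell'\partial_\zeta f_1\to\frac32-\frac{\gamma}{2(v+1)},\qquad
s\ell'\partial_\zeta f_2\to-\frac{1}{4(1+\gamma)}\Big[27v+3-6\gamma+\frac{\gamma(2+\gamma)}{v+1}\Big].
\end{equation}
Adding the two terms, we get
\begin{equation}
8(1+\gamma)\,SR\to(9v+1-3\gamma)(9v+3+\gamma)-3v\Big(27v+9-\frac{\gamma^2}{v+1}\Big).
\end{equation}
With $v=-1-\xi$, this is eqn (\ref{layer}).

Finally, $\omega_q\leq-2/3$ means $\gamma\leq1/2$. The bracket in eqn (\ref{layer}) is then at most $-1+3/(4\xi)$, which is negative for $\xi>3/4$. Along the curve, $p$ is continuous and tends to zero, so the curve meets every isobar of sufficiently low pressure at large $s$.
\end{proof}

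For $\omega_q=-2/3$ the limit is $SR\to\frac1{16\xi}-\frac1{12}$, which is negative precisely when the limit of $a^2/l^2$ is below $4/7$. The static black holes at the same $(s,p)$ have $R>0$. An expansion in $J$ misses this attractive region, because there the two terms of eqn (\ref{CR}) are comparable although $J/S\to0$.

\section{Mean field description and stability}\label{mean}

Introduce the density $\rho=1/(2\sqrt s)$ and the volume $V_0=\frac{4\pi}3s^{3/2}$. The function $u=-3\psi/(8\pi)$ is
\begin{equation}\label{u}
u(\rho)=\frac{n\alpha}{8\pi}(2\rho)^{3-n}-\frac{\rho^2}{2\pi}+\frac{2Q^2}{\pi}\rho^4+\frac{48J^2}{\pi}\rho^6,\qquad \frac{du}{d\rho}=\frac{N}{2\pi s^{5/2}} .
\end{equation}
For $J=0$ and $n=2$ it is the mean field potential of \cite{SGB}. The last term is familiar from the equation of state of slowly rotating Kerr-AdS black holes \cite{GKM}. Step 1 in the proof of Theorem \ref{high} shows that, at fixed $S$ and for any $J$,
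\begin{equation}
P=\rho T+u(\rho)+O(P^{-1}),\qquad R=\frac{1}{3PV_0}\frac{du}{d\rho}+O(P^{-2}).
\end{equation}
For $\alpha<\alpha_0$, the minimum of $u$ lies at $s_1$ and the maximum at $s_2$. The range $s>s_2$ is the counterpart of the long ranged repulsion attributed to dark energy in \cite{SGB}. We now ask whether it is stable.

\subsection{Effect of dark energy on stability}

Let $J\neq0$. The function $(J^2+Q^2s)s^{\gamma-3}$ decreases strictly from $\infty$ to $0$. Hence $\beta$ has a single zero $s_*=S_*/\pi$, which is simple and is given by
\begin{equation}\label{sstar}
\alpha\,s_*^{3-\gamma}=J^2+Q^2s_* .
\end{equation}
Let $\hat s$ be the positive root of $\hat s^2=(2+n\gamma)Q^2\hat s+(18+n\gamma)J^2$, and define
\begin{equation}
\alpha_1=(J^2+Q^2\hat s)\,\hat s^{\,\gamma-3}.
\end{equation}

\begin{theorem}\label{stab}
Let $J\neq0$ and $\alpha>0$.
\begin{enumerate}
\item[(i)] At every physical state, the adiabatic compressibility and $V-V_0$ both have the sign of $S_*-S$.
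\item[(ii)] If $\alpha<\alpha_0$, then $s_2>s_*$. No state with $s\geq s_2$ is stable.
\item[(iii)] $N>0$ on all of $(0,s_*]$ if and only if $\alpha>\alpha_1$. Moreover $\alpha_1<\alpha_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By eqn (\ref{ders}), $V/V_0=\zeta/w$, which is positive since $\kappa\zeta=M_0+J^2s^{-3/2}$. Furthermore,
\begin{equation}
-4H^3H_{pp}=s^3H^2\Big(\frac{V^2}{V_0^2}-1\Big)=J^2\big(J^2+Q^2s-\alpha s^{3-\gamma}\big).
\end{equation}
This proves (i). For (ii), let $s\geq s_0$ be a zero of $N$. Then $\varphi'(s)\leq0$, and eqn (\ref{phip}) gives
\begin{equation}
n\gamma\alpha\,s^{3-\gamma}=s^2-2Q^2s-18J^2\geq\frac{2\,(Q^2s+18J^2)}{1-\gamma}.
\end{equation}
Since $n\gamma(1-\gamma)<3/4$, it follows that $\alpha s^{3-\gamma}>J^2+Q^2s$, that is, $s>s_*$.

For $\alpha\leq\alpha_0$, the set where $N\leq0$ is thus a closed interval whose right end exceeds $s_*$. For $\alpha>\alpha_0$ it is empty. In either case, $N>0$ on $(0,s_*]$ exactly when $N(s_*)>0$. By eqn (\ref{sstar}),
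\begin{equation}
N(s_*)=(18+n\gamma)J^2+(2+n\gamma)Q^2s_*-s_*^2 .
\end{equation}
This is positive exactly when $s_*<\hat s$, which means $\alpha>\alpha_1$. At $\alpha=\alpha_0$, $N$ is positive except at $s_0>s_*$. Hence $\alpha_0>\alpha_1$.
\end{proof}

At high pressure, $R$ therefore changes sign at most once among the stable states, and it is the smaller value $\alpha_1$ which decides whether it changes sign below $S_*$. For $\omega_q=-2/3$ and $Q=0$, $\alpha_1=19^{-5/4}|J|^{-1/2}$, about a tenth of $\alpha_0$.

Without dark energy the compressibility is positive, as shown by Dolan \cite{Dolan}, and the reverse isoperimetric inequality $V\geq V_0$ holds \cite{CGKP}. Violations of this inequality have been conjectured to imply an instability \cite{Johnson}, and specifically a negative compressibility \cite{MPD}. Part (i) proves the latter statement for the present family, together with its converse for the adiabatic compressibility.

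\subsection{The fluctuation curvature of stable black holes}

For $J\neq0$ and $S\neq S_*$ the compressibility is nonzero, so $R_F$ needs no normalization. It has no threshold, even among stable states.

\begin{theorem}\label{pole}
Let $J\neq0$ and $\alpha>0$, with $Q$ and $\omega_q\in(-1,-1/3)$ arbitrary. Let $P$ be a pressure at which the state $S=S_*$ is physical and has $0<C_P<\infty$. All sufficiently high pressures have this property. Then states slightly below $S_*$ are stable, and
\begin{equation}\label{Rpole}
R_F=-\frac{C_P}{2(S_*-S)^2}+O\Big(\frac1{S_*-S}\Big)\qquad\text{as }S\uparrow S_*.
\end{equation}
\end{theorem}

\begin{proof}
By eqn (\ref{Heps}), the state $(s_*,p)$ is physical for large $p$, with $A\to1/(2s_*)$. Near any point obeying the hypothesis, $A$ is smooth and positive, and $B=(s_*-s)B_1(s,p)$ with $B_1$ smooth and positive. In eqn (\ref{RF}), the quantities $1/B$, $B_s/B$ and $B_{ss}/B$ have at most simple poles, while $B_p/B$ is regular. The only double pole comes from $-B_s^2/(2AB^2)$, and equals $-1/[2A(s_*-s)^2]$. Substituting $A=\pi/C_P$ and $S=\pi s$ gives eqn (\ref{Rpole}).
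\end{proof}

This divergence occurs at nonzero temperature and finite $C_P$. It has no analogue in Kerr-AdS, where $R_F$ diverges only at extremality and on the spinodal \cite{WeiLiu,DS}. Away from $S_*$, slow rotation recovers the mean field rule.

\begin{theorem}\label{slow}
Fix $(s,p)$ with $\alpha s^{2-\gamma}<Q^2$ such that the static black hole has $T>0$ and $0<C_P<\infty$. This state is stable for all small $J\neq0$. The limit of $J^2R_F$ as $J\to0$ exists, and is a positive multiple of $du/d\rho$ evaluated at $J=0$.
\end{theorem}

\begin{proof}
Here $W(s)>0$ and $\beta=4J^2W/s^5+O(J^4)$. Evaluate $\ell,\psi,\zeta,N$ at $J=0$ and put $\tau=p+\psi$. The hypotheses give $\zeta>0$ and $\tau>0$. As $J\to0$, with all derivatives,
\begin{equation}
A\to A_0=\frac1{2s}+\frac{\psi'}{\tau}>0,\qquad \frac B\beta\to\frac{1}{k\zeta^3\tau}>0 .
\end{equation}
This proves stability. The first term of eqn (\ref{RF}) stays bounded. In the second we use $A_p\to-\psi'/\tau^2$, $A_{pp}\to2\psi'/\tau^3$, $B_p/B\to-3/\zeta-1/\tau$ and $\tau-\zeta=2s\ell'/3$. The result is
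\begin{equation}\label{slowlim}
\pi\beta R_F\to-\frac{k\zeta^2\psi'\,b}{2A_0^2\tau^3},\qquad b=2s\ell'A_0\tau+\psi'\zeta=\tau(\ell'+\psi')+\frac{4s}3\,\ell'\psi' .
\end{equation}
Equivalently, $J^2R_F\to-\zeta^2bN/(16\pi WA_0^2\tau^3)$. By eqn (\ref{u}), it remains to show that $b<0$. Since $c<q$ and $1<n<3$,
\begin{equation}
s^2\ell'=-1-2q+\gamma c<0,\qquad s^2(\ell'+\psi')=-\frac43(1+q)+\frac{9-n^2}{6}\,c<0 .
\end{equation}
If $\psi'\leq0$, the first expression for $b$ is negative. If $\psi'>0$, the second one is.
\end{proof}

The sign rule of \cite{SGB} was obtained from an indefinite metric. Theorem \ref{slow} derives it from a positive definite one, in the range $\alpha s^{2-\gamma}<Q^2$ where slow rotation produces a positive compressibility. As a check, the derivation of eqn (\ref{slowlim}) also applies to $Q=\alpha=0$, where $\beta=4J^4/s^6$. It gives
\begin{equation}
J^4R_F\to-\frac{9s^3\,x(1+x)^2}{\pi(3x-1)^2(3x+1)},
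\end{equation}
in agreement with the small $J$ limit of eqn (43) of \cite{WeiLiu}.

\section{Remarks}\label{remarks}

We have obtained the thermodynamic curvatures of AdS black holes with dark energy without restricting the rotation, the charge or the state parameter. The pattern of two zeros and a threshold found in \cite{SGB} extends to all physical states at high pressure, with the threshold given by eqn (\ref{alpha0}). It does not extend to the whole state space. For $J\neq0$, no amount of dark energy removes the negative values of $R$ when $\omega_q\leq-2/3$, or those of $R_F$ for any $\omega_q$. In addition, the repulsive branch $s>s_2$ is mechanically unstable as soon as the black hole rotates.

These results concern the metric (\ref{metric}) with $\cW=W$. As for Kiselev's solution, its matter content is defined by the Einstein equations and not by an action. Proposition \ref{firstlaw} singles it out under the assignments (\ref{charges}), and does not exclude a first law for the Xu-Wang metric with different charges. We showed that $\alpha_0$ also follows from the Xu-Wang mass, but make no such claim for the low pressure and stability results.

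Some questions remain open. The proof of Theorem \ref{high} gives no explicit $P_0$, and we have not counted the zeros of eqn (\ref{Rexact}) at intermediate pressures. For $\omega_q\geq-3/5$ the limit (\ref{layer}) is positive for all $\xi$, so a threshold for $R$ valid at every pressure may still exist in that range. It would also be interesting to let $J$ and $Q$ fluctuate.

\appendix
\section*{Appendix: Curvature of the enthalpy metric}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $h_{ij}=H_{ij}$ be the Hessian of $H(s,p)$, and let ${\rm Scal}$ denote the scalar curvature in the convention where the sphere is positive. Then $\pi R=-{\rm Scal}(h/H_s)$. A Hessian metric has Christoffel symbols $\Gamma_{ijk}=\frac12H_{ijk}$ and curvature tensor \cite{Totaro}
\begin{equation}
R_{ijkl}=-\tfrac14h^{ab}\big(H_{ika}H_{jlb}-H_{ila}H_{jkb}\big).
\end{equation}
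In two dimensions this gives ${\rm Scal}(h)=2R_{1212}/D=-\Theta/(2D^2)$. Since $\partial_iH_s=h_{is}$, the gradient of $H_s$ with respect to $h$ is the coordinate field $\partial_s$. Therefore
\begin{equation}
|\nabla H_s|^2=H_{ss},\qquad \nabla^2H_s=\partial_s\ln\sqrt{|D|}=\frac{D_s}{2D}.
\end{equation}
The conformal rule ${\rm Scal}(h/H_s)=H_s\,[\,{\rm Scal}(h)+\nabla^2\ln H_s\,]$ now yields eqn (\ref{RI}).

\smallskip

To factorize it, assume $G=H_{pp}\neq0$. The fields $\cL=\partial_s-(H_{sp}/G)\partial_p$ and $\partial_p$ are $h$-orthogonal, with squared norms $E=D/G$ and $G$. Let $C$ be the cubic form $H_{ijk}$. Every coordinate derivative of $\cL$ is parallel to $\partial_p$, and hence orthogonal to $\cL$. So for any vector $Z$,
\begin{equation}
C(Z,\cL,\cL)=Z(E),\qquad C(Z,\partial_p,\partial_p)=Z(G).
\end{equation}
The formula ${\rm Scal}(h)=-\Theta/(2D^2)$ holds in any linear coordinates. Evaluating it in coordinates adapted to $(\cL,\partial_p)$ at the given point, we get
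\begin{equation}
\frac{\Theta}{D^2}=\frac1E\big(\cL\ln|G|\big)\Big(\cL\ln\Big|\frac EG\Big|\Big)-\frac1G\big(\partial_p\ln|E|\big)\Big(\partial_p\ln\Big|\frac EG\Big|\Big).
\end{equation}
Using $\cL H_s=E$, $\partial_pH_s=H_{sp}$ and $D=EG$, the other two terms of eqn (\ref{RI}) are
\begin{align}
\frac{H_{ss}}{H_s}&=H_s\Big[\frac{(\cL\ln H_s)^2}{E}+\frac{(\partial_p\ln H_s)^2}{G}\Big],\\
\frac{D_s}{2D}&=\frac{H_s}{2}\Big[\frac{(\cL\ln H_s)(\cL\ln|EG|)}{E}+\frac{(\partial_p\ln H_s)(\partial_p\ln|EG|)}{G}\Big].
\end{align}
The coefficients of $1/E$ and of $1/G$ each factorize, and we arrive at
\begin{equation}\label{RIIgen}
\pi R=\frac{H_s}{2E}\Big(\cL\ln\Big|\frac{G}{H_s}\Big|\Big)\Big(\cL\ln\Big|\frac{E}{GH_s^2}\Big|\Big)-\frac{H_s}{2G}\Big(\partial_p\ln\Big|\frac{E}{H_s}\Big|\Big)\Big(\partial_p\ln\Big|\frac{EH_s^2}{G}\Big|\Big).
\end{equation}
For the black hole, $H_s=\kappa\cT/w$, $G=-\kappa\beta/w^3$ and $E=\kappa\cD/(\beta w)$. This gives eqn (\ref{Rexact}).

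\end{document}
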